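# Sharp dimension bounds for finite generation of generalized canonical rings and anticanonical rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Up to Veronese subrings, the section ring of any big divisor on a $d$-fold is the canonical ring of a klt generalized pair of dimension $d+2$. In particular, finite generation fails on a smooth rational fourfold, and four is the least possible dimension. For nef anticanonical divisors the least dimension is five: we prove finite generation for klt pairs of dimension at most four and construct a smooth fivefold where it fails. It also fails for a smooth rational variety with nef anticanonical divisor.

## 1. Introduction

We work over $\mathbb C$. Pairs and generalized pairs [BZ] are projective and have rational coefficients. Put $R(X,D)=\bigoplus_{m\ge0}H^0(X,\lfloor mD\rfloor)$. We write $R\doteq R'$ if two graded domains have isomorphic Veronese subrings. This relation preserves finite generation.

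### Previous results

The log canonical ring of a klt pair is finitely generated [BCHM]. Gongyo asked whether the same holds for klt generalized pairs. This includes the question for $R(X,-K_X-\Delta)$ when $(X,\Delta)$ is klt and $-K_X-\Delta$ is nef: take the nef part to be $-2(K_X+\Delta)$.

Gongyo and Takayama [GT] gave a positive answer in dimension at most three. They also did so when the nef part has a semipositive metric with vanishing Lelong numbers. Liu and Wang [LW] found a counterexample of dimension $19$, a projective bundle over an abelian fourfold with $-K_X$ nef. They asked for the least dimension of a counterexample.

To my knowledge, both questions were open in dimensions $4$ to $18$, and no rationally connected counterexample was known.

### New results

The first theorem shows that generalized canonical rings are as arbitrary as section rings can be.

**Theorem A.** *Let $D$ be a big $\mathbb Q$-divisor on a smooth projective variety $S$ of dimension $d\ge1$. There are a smooth projective variety $X$ birational to $S\times\mathbb P^2$ and a nef Cartier divisor $M$ on $X$ such that $K_X+M$ is nef and*
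$$R(X,K_X+M)\doteq R(S,D).$$

Here $(X,0,\overline M)$ is a klt generalized pair. By Lemma 6.1, the theorem covers the section ring of every divisor of Iitaka dimension $d$. For example, Cutkosky's threefold [La, §2.3.B] yields a klt generalized pair of dimension five with irrational Iitaka volume.

**Corollary B.** *Let $0\le\kappa\le n$. Finite generation holds for all klt generalized pairs of dimension $n$ and Iitaka dimension $\kappa$ if and only if $\kappa\le1$ or $\kappa\ge n-1$. In every other case there is a smooth rational counterexample with zero boundary. In particular, the least dimension of a counterexample is four.*

For anticanonical rings the answer is different.

**Theorem C.**

1. *If $(X,\Delta)$ is klt, $-K_X-\Delta$ is nef and $\dim X\le4$, then $R(X,-K_X-\Delta)$ is finitely generated.*
2. *In every dimension $n\ge5$ there is a smooth projective $X$ with $-K_X$ nef and $R(X,-K_X)$ not finitely generated.*
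3. *For $n\ge7$, the variety in (2) can be chosen rational.*

There is also a rationally connected fivefold counterexample with canonical singularities (Remark 4.3). I do not know whether smooth rationally connected ones exist in dimensions five and six.

The counterexamples use the universal vector extension, an idea of Liu and Wang. We apply it to nonlinear actions of a single $\mathbb G_a$, and we remove the irregularity by a crepant quotient. Theorem A was suggested by Winkelmann's description of invariant rings [Wi]. Theorem C(2) and C(3) rest on the examples of Roberts [Ro] and Daigle–Freudenburg [DF]. The main new ingredient of Theorem C(1) is a rigidity theorem for currents on the fibres of the Iitaka fibration, Proposition 7.1.

## 2. Two constructions

Fix an elliptic curve $J$ and its universal vector extension
$$0\to U\to G\to J\to0,\qquad U\cong\mathbb G_a .$$
Then $\mathcal O(G)=\mathbb C$ by [Br, Proposition 2.3].

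Let $Y$ be a smooth projective variety with a $U$-action. Put $\widehat Y=G\times^UY$, a Zariski locally trivial bundle over $J$ with fibre $Y$. A $U$-linearized line bundle $L$ on $Y$ induces a line bundle $\widehat L$ on $\widehat Y$.

**Lemma 2.1.** *The variety $\widehat Y$ is smooth and projective, $K_{\widehat Y}=\widehat{K_Y}$, and $R(\widehat Y,\widehat L)=R(Y,L)^U$. If $L$ is nef, so is $\widehat L$.*

*Proof.* Smoothness is clear, and the formula for $K_{\widehat Y}$ follows from $K_J=0$. By descent,
$$H^0(\widehat Y,m\widehat L)=\bigl(\mathcal O(G)\otimes H^0(Y,mL)\bigr)^U=H^0(Y,mL)^U.$$

Choose a very ample $U$-linearized bundle $H$. It embeds $\widehat Y$ in the projectivization of the vector bundle on $J$ associated with $H^0(Y,H)$. Since $U$ is unipotent, this vector bundle is an iterated extension of copies of $\mathcal O_J$, hence nef. So $\widehat Y$ is projective and $\widehat H$ is nef. For nef $L$, apply this to very ample multiples of $kL+H$ and let $k\to\infty$. ∎

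Call an involution $\iota$ of $Y$ a *reflection* if $\iota(u\cdot y)=(-u)\cdot\iota(y)$ and its fixed locus has pure codimension one. Put $U'=U\rtimes\langle\iota\rangle$. We let $U'$ act on $\mathbb A^1$ by translations and by $t\mapsto-t$.

**Lemma 2.2.** *Let $\iota$ be a reflection. There are a smooth projective variety $X$ and an additive map $L\mapsto L_X$, from $U'$-linearized line bundles on $Y$ to $\mathbb Q$-line bundles on $X$, with the following properties.*

1. *$2L_X$ is Cartier and $R(X,2L_X)=R(Y,2L)^{U'}$.*
2. *$(K_Y)_X=K_X$, and $L_X$ is nef if $L$ is nef.*
3. *If $Y$ is equivariantly birational to $Z\times\mathbb A^1$, with trivial action on $Z$, then $X$ is birational to $Z\times\mathbb P^2$.*

*Proof.* Define an involution of $\widehat Y$ by $\hat\iota[g,y]=[-g,\iota y]$. Its fixed points lie over $J[2]$. As $U$ is divisible, each point of $J[2]$ lifts to a $2$-torsion point of $G$. Such a lift identifies the fibre with $Y$, and $\hat\iota$ with $\iota$. The fixed locus of $\hat\iota$ is therefore smooth of pure codimension two.

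It follows that $\widehat Y\to\widehat Y/\hat\iota$ is étale in codimension one, and that the quotient has transversal $A_1$ singularities. Blowing up its singular locus gives a crepant projective resolution $X$.

The involution acts trivially on the fibres of $2\widehat L$ over fixed points, so $2\widehat L$ descends to the quotient. Let $2L_X$ be the pullback to $X$ of the descended bundle. Now (1) and (2) follow from Lemma 2.1.

In (3), $X$ is birational to $Z\times(G/\pm1)$. The surface $G/\pm1$ is rational, because it maps to $J/\pm1=\mathbb P^1$ with general fibre $\mathbb A^1$. ∎

## 3. Proof of Theorem A

Put $c=2d+3$. Projective bundles parametrize quotients, and we omit pullback symbols for divisors on $S$.

**Step 1: preparing $D$.** *After blowing up $S$ and changing $D$ without changing its ring up to $\doteq$, there are Cartier divisors $A,D_0$ such that*
$$D=2D_0,\qquad A\text{ and }D+A\text{ are very ample},\qquad H^0(S,D_0-cA)\ne0 .\tag{3.1}$$

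We may assume $D$ is Cartier. Let $\mathcal J_m=\mathcal J(\|mD\|)$ be the asymptotic multiplier ideal. We use two facts from [La, §§11.1–11.2].

- The base ideal of $|kmD|$ lies in $\mathcal J_m^k$.
- There is a very ample $A_0$ such that $\mathcal O_S(mD+A_0)\otimes\mathcal J_m$ is globally generated for all $m$.

Choose $m$ with $mD\sim(2c+1)A_0+Z$ and $Z\ge0$. Let $\rho\colon S'\to S$ be a log resolution of $\mathcal J_m$, with $\mathcal J_m\mathcal O_{S'}=\mathcal O_{S'}(-F)$. Set $D'=\rho^*(mD)-F$.

The two facts show that $R(S',D')=R(S,mD)$ and that $D'+\rho^*A_0$ is nef. The base ideal of $|mD|$ contains $\mathcal O_S(-Z)$, so $F\le\rho^*Z$. Hence $D'-2c\rho^*A_0$ is big.

Let $A'$ be $\rho^*A_0$ plus a small ample $\mathbb Q$-divisor. Then $A'$ and $D'+A'$ are ample, and $D'-2cA'$ is big. A sufficiently divisible multiple of $(D',A')$ satisfies (3.1).

**Step 2: a ruled variety over $S$.** Let $\mathcal E=\mathcal O(D)\oplus\mathcal O(A)^{d+2}$, and let $\xi$ be the tautological class on $\mathbb P_S(\mathcal E)$. The summands give coordinates $w\in H^0(\xi-D)$ and $x_0,\dots,x_{d+1}\in H^0(\xi-A)$.

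The class $\xi+A$ is very ample. Let $Y_0$ be the intersection of $d+1$ general members of $|\xi+A|$:
$$h_iw+\sum_{j=0}^{d+1}g_{ij}x_j=0\quad(0\le i\le d),\qquad h_i\in H^0(D+A),\quad g_{ij}\in H^0(2A).$$
By Bertini, $Y_0$ and $C=Y_0\cap\{w=0\}$ are smooth and irreducible, of dimensions $d+1$ and $d$. The divisor $C$ dominates $S$, because $d+1$ linear equations always have a solution in $\mathbb P^{d+1}$.

The $h_i$ have no common zero on $S$. Hence the $x_j$ have no common zero on $Y_0$, and they define a finite map $Y_0\to S\times\mathbb P^{d+1}$. It follows that $\xi|_{Y_0}$ is ample and is generated by $H^0(S,\mathcal O(A)^{d+2})$.

We have $Y_0=\mathbb P_S(V)$, where $V$ is the cokernel of the map $\mathcal O(-A)^{d+1}\to\mathcal E$ given by the equations. Define
$$\theta\colon V\to\mathcal O(cA)$$
by sending $w$ to $0$ and the $x_j$ to the signed maximal minors of $(g_{ij})$. At the generic point of $S$, the sheaf $V$ has rank two and $\ker\theta$ is spanned by $w$.

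**Step 3: a double cover with a $U'$-action.** Take a general $x\in H^0(S,\mathcal O(A)^{d+2})$. Then $\theta(x)\neq0$, and the divisor of $x$ on $Y_0$ is smooth and transversal to $C$. Let $z$ be the coordinate of the second summand of $V\oplus\mathcal O(D_0)$, and put
$$Y_1=\{z^2=wx\}\subset\mathbb P_S\bigl(V\oplus\mathcal O(D_0)\bigr).$$
This is a normal double cover of $Y_0$, so $\xi$ is ample on it. Its only singularities are transversal $A_1$ singularities along $w=x=z=0$.

Choose $0\ne s\in H^0(D_0-cA)$. Define an $\mathcal O_S$-linear endomorphism of $V\oplus\mathcal O(D_0)$ by
$$\partial v=2s\,\theta(v)\,z\quad(v\in V),\qquad \partial z=s\,\theta(x)\,w .$$
Then $\partial w=0$ and $\partial^3=0$. The induced derivation kills $z^2-wx$ and anticommutes with $\iota\colon z\mapsto-z$. So $\exp(u\partial)$ and $\iota$ define a $U'$-action on $Y_1$ that linearizes $\xi$.

Let $Y\to Y_1$ be the blow-up of the singular locus. It is an equivariant crepant resolution. In the charts with transversal coordinates $(w,z/w)$ and $(x,z/x)$, the involution changes the sign of exactly one coordinate. Elsewhere its fixed locus is the ramification divisor. Thus $\iota$ is a reflection of $Y$.

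**Step 4: the invariants.** The generic fibre of $Y_1\to S$ is a smooth conic with coordinate $t=z/(s\theta(x)w)$. We have $\partial t=1$ and $\iota^*t=-t$. Hence $Y$ is equivariantly birational to $S\times\mathbb A^1$.

In particular, every $U$-invariant section of $m\xi$ has the form $\varphi w^m$, where $\varphi$ is a rational section of $mD$ on $S$. Such a section is also $\iota$-invariant. The divisor of $w$ on $Y_1$ has no component that is vertical over $S$. So $\varphi w^m$ is regular if and only if $\varphi$ is regular. This proves
$$R(Y,\xi)^{U'}=R(S,D).$$

For $k\gg0$, the class $2k\xi-K_Y$ is the pullback of an ample class on $Y_1$. Apply Lemma 2.2 and put $M=2k\xi_X-K_X$. Then $M$ and $K_X+M$ are nef Cartier divisors, $X$ is birational to $S\times\mathbb P^2$, and $R(X,K_X+M)=R(S,2kD)$. ∎

## 4. A smooth fivefold

Let $U$ act on $\mathbb A^4$ by $y\mapsto y+u(1,1,1,1)$. Put
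$$\Pi=\{\alpha\in\mathbb R^4_{\ge0}: 3\alpha_i+2\alpha_4\le6\ \text{ for } i=1,2,3\}.$$
Let $A_m$ be the space of $U$-invariant polynomials all of whose monomials $y^\alpha$ have $\alpha\in m\Pi$. The following is a graded form of Roberts' example [Ro].

**Lemma 4.1.** *The ring $\bigoplus_mA_m$ is not finitely generated.*

*Proof.* For $\varphi\in A_m$, let $d(\varphi)$ be the degree of $\varphi(0,0,0,y_4)$. Suppose $y_4^n$ occurs in $\varphi$, with $n\geq1$. The equation $\sum_j\partial\varphi/\partial y_j=0$ forces some $y_iy_4^{n-1}$ with $i\le3$ to occur as well. So $2n+1\le6m$.

Thus $d(\varphi)<3m$ whenever $m\ge1$. Finite generation would give a $\lambda<3$ such that $d(\varphi)\le\lambda m$ for all $m$ and all $\varphi\in A_m$. We show that no such $\lambda$ exists.

Use the invariants $z_i=y_4-y_i$ as coordinates on $\mathbb P^2$. Let $\ell_i$ be the line joining $o=[1:1:1]$ to the $i$-th coordinate point. Blow up each coordinate point three times, following the strict transform of $\ell_i$. On the resulting surface, $-K$ is the sum of the three strict transforms and has degree zero on each of them. So $-K$ is nef. If $h$ is the class of a line and $r\ge1$, then $h-rK$ is semiample by the basepoint-free theorem.

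For a sufficiently divisible even $j$, take a section of $j(h-rK)$ that is nonzero at $o$. It is a form $\varphi(z)$ of degree $n=j(3r+1)$, and $d(\varphi)=n$. Expand it in the monomials $z_1^az_2^b(z_3-z_2)^c$. The vanishing conditions over $[1:0:0]$ give $b+3c\ge3jr$ for each monomial that occurs.

For the weights $(3,0,0,2)$ on $y$, such a monomial has weighted degree at most
$$3a+2b=3n-(b+3c)\le j(6r+3).$$
The same holds at the other two coordinate points. Hence $\varphi\in A_m$ with $m=j(2r+1)/2$. Finally, $d(\varphi)/m=(6r+2)/(2r+1)$ tends to $3$. ∎

**Proposition 4.2.** *There is a smooth projective toric fourfold $Y\supset\mathbb A^4$ to which the $U$-action extends, such that $-K_Y$ is nef and $R(Y,-K_Y)^U=\bigoplus_mA_m$.*

*Proof.* We attach to $v\in\mathbb Z^4$ the valuation $y^\alpha\mapsto-\langle v,\alpha\rangle$. Put $n_i=3e_i+2e_4$ and
$$Q=\operatorname{conv}(-e_1,\dots,-e_4,n_1,n_2,n_3).$$
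Its polar $\{m:\langle m,Q\rangle\le1\}$ is $\Pi-(1,1,1,1)$, with vertices $(\pm1,\pm1,\pm1,-1)$ and $(-1,-1,-1,2)$. So $Q$ is reflexive. Its facets are
$$F_I=\operatorname{conv}(-e_4;\ n_i,\ i\in I;\ -e_j,\ j\notin I),\qquad O=\operatorname{conv}(-e_i,\,n_i),$$
where $I\subset\{1,2,3\}$ and the indices $i,j$ lie in $\{1,2,3\}$.

We triangulate $\partial Q$ using the lattice points
$$-e_i,\qquad e_i+e_4,\qquad r_a=(a_1,a_2,a_3,|a|-1)\quad(a\in\mathbb Z^3_{\ge0},\ |a|=a_1+a_2+a_3\le3).$$
Take three successive regular subdivisions, with the following heights:

1. height $1$ at each $r_a$, and $0$ at the other points;
2. height $a_1^2+a_2^2+a_3^2+|a|^2$ at $r_a$, and $0$ at the other points;
3. generic heights.

We check that the resulting triangulation is unimodular, using the projection to the first three coordinates.

*The facets $F_I$.* The projection identifies the lattice of $F_I$ with $\mathbb Z^3$. The facet $F_{\{1,2,3\}}$ becomes $\{a\ge0,\ |a|\le3\}$. Step 1 does not subdivide it. Step 2 cuts it along the planes $a_i\in\mathbb Z$ and $|a|\in\mathbb Z$, into unimodular tetrahedra and octahedra of normalized volume four. Step 3 divides each octahedron into four unimodular tetrahedra.

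Any other $F_I$ is the join of a coordinate face of this facet with the points $-e_j$, $j\notin I$. Its simplices are therefore unimodular too.

*The facet $O$.* Its lattice becomes $\{v\in\mathbb Z^3:v_1+v_2+v_3\text{ odd}\}$, and $O$ becomes $\operatorname{conv}(-e_i,3e_i)$. The heights in step 1 are the values of the convex function
$$\max\{0,(|v_1|+|v_2|+|v_3|-1)/2\}.$$
So the cells after step 1 are $\operatorname{conv}(\pm e_i)$ and, for each $I\ne\emptyset$, the join of $P_I=\operatorname{conv}(e_i,3e_i:i\in I)$ with the points $-e_j$, $j\notin I$.

The first cell is an octahedron of normalized volume four in this lattice, so its final simplices are unimodular. A simplex in $P_I$ is the join of two faces lying in the adjacent lattice layers $\sum v_i=1$ and $\sum v_i=3$. All edges of these two faces are roots $e_i-e_j$; for the upper layer this follows from step 2. Any $|I|-1$ linearly independent roots form a basis of the root lattice of type $A_{|I|-1}$. So these simplices are unimodular, and so are their joins with the $-e_j$.

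The cones over the triangulation define a smooth projective crepant resolution $Y$ of the toric Fano variety of $Q$. Thus $-K_Y$ is nef. The cone over $F_\emptyset$ gives $\mathbb A^4\subset Y$, and
$$H^0(Y,-mK_Y)=\operatorname{span}\{y^\alpha(\partial_{y_1}\wedge\dots\wedge\partial_{y_4})^{m}:\alpha\in m\Pi\cap\mathbb Z^4\}.$$

Every ray generator other than $-e_1,\dots,-e_4$ has nonnegative coordinates. So each vector field $\partial_{y_j}=y_j^{-1}(y_j\partial_{y_j})$ is regular on $Y$, and translations extend to $Y$. They fix $\partial_{y_1}\wedge\dots\wedge\partial_{y_4}$, which gives the stated invariant ring. ∎

**Proof of Theorem C(2).** By Lemma 2.1, Lemma 4.1 and Proposition 4.2, the fivefold $X=\widehat Y$ has the required properties. For $n>5$, take $X\times\mathbb P^{n-5}$, whose anticanonical ring surjects onto that of $X$. ∎

**Remark 4.3.** The toric involution $y\mapsto-y$ induces an involution of $\widehat Y$, as in Lemma 2.2, whose fixed locus has codimension at least two. The quotient has canonical singularities and nef anticanonical divisor. It is rationally connected, being fibred over $\mathbb P^1$ with general fibre $Y$. Its anticanonical ring is not finitely generated, because a $\mathbb C$-domain is finitely generated if its invariant ring under a finite group is.

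## 5. A smooth rational sevenfold

We use the theorem of Daigle and Freudenburg [DF]: *the kernel of*
$$\delta=x^2\partial_v+x^3\partial_s+s\partial_t+t\partial_u$$
*on $\mathbb C[x,v,s,t,u]$ is not finitely generated.*

**Proof of Theorem C(3).** As before, it suffices to treat $n=7$. Put $Y_0=\mathbb P^2$ and
$$Y_i=\mathbb P_{Y_{i-1}}\bigl(\mathcal O\oplus\mathcal O(-K_{Y_{i-1}})\bigr)\qquad(1\le i\le4),$$
with tautological classes $\xi_i$. Then $-K_{Y_i}=2\xi_i$, and by induction $\xi_i$ is basepoint-free. The ring $R(Y_i,\xi_i)$ is a polynomial ring in one variable over $R(Y_{i-1},-K_{Y_{i-1}})$.

Call the coordinates of $Y_0$ $x,y,w$, and call the successive new variables $z,s,t,u$. The anticanonical ring of the smooth sixfold $Y=Y_4$ is then the $48$-th Veronese subring of
$$P=\mathbb C[x,y,w,z,s,t,u],\qquad\text{with weights }(1,1,1,3,6,12,24).$$

The triangular derivation
$$\partial=x^2w\,\partial_z+2z\,(x^3\partial_s+w^3s\,\partial_t+w^9t\,\partial_u)$$
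has degree zero and anticommutes with $\iota\colon z\mapsto-z$. Graded triangular automorphisms act on each of the bundles $Y_i$ in turn. So we obtain a $U'$-action on $Y$.

On $Y_1$, the involution fixes exactly two disjoint sections. It acts by signs on the fibres of $\xi_1$ over them, hence trivially on the fibres of $2\xi_1$. It therefore fixes their preimages in $Y_2$ pointwise, and acts trivially on $\xi_2$ there. The same follows for $Y_3$ and $Y_4$. Thus $\iota$ is a reflection of $Y$.

Lemma 2.2 gives a smooth projective sevenfold $X$ with $-K_X$ nef. On the open set $\{w=1,\ x\ne0\}$ we have $\partial(z/x^2)=1$, and $\iota$ fixes $\{z=0\}$ pointwise. So $Y$ is equivariantly birational to $\mathbb A^5\times\mathbb A^1$, and $X$ is rational.

Any two $U'$-linearizations of $K_Y$ have the same square. Hence $R(X,-2K_X)$ is the $96$-th Veronese subring of $P^{U'}$. Suppose it is finitely generated. Then so is the degree-zero part of its localization at $w^{96}$, which is the ring
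$$\mathbb C[x,y,z,s,t,u]^{U'}$$
obtained by setting $w=1$.

The $\iota$-invariant polynomials form $\mathbb C[x,y,v,s,t,u]$, where $v=z^2$. On this subring $\partial=2z\delta$. The displayed ring is therefore $(\ker\delta)[y]$, contradicting [DF]. ∎

## 6. Iitaka fibrations and the proof of Corollary B

Let $N$ be a $\mathbb Q$-Cartier divisor with $\kappa(N)\ge1$ on a normal projective variety $X$. Choose a model of its Iitaka fibration,
$$X\xleftarrow{\ \mu\ }W\xrightarrow{\ f\ }S,$$
with $W$ and $S$ smooth and projective. By flattening before resolving, we arrange that every divisor whose image in $S$ has codimension at least two is $\mu$-exceptional. Further blow-ups of $W$ preserve this property. Write
$$\mu^*N\sim_{\mathbb Q}f^*H+E,\qquad H\text{ an ample }\mathbb Q\text{-divisor},\quad E\ge0 .\tag{6.1}$$
Let $\Sigma$ be the sum of the finitely many prime divisors $Q\subset S$ such that every prime divisor of $W$ mapping onto $Q$ is $\mu$-exceptional.

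**Lemma 6.1.**

1. *Let $G$ be effective and $\mu$-exceptional. A rational function on $W$ whose horizontal poles lie in $\operatorname{Supp}(E+G)$ belongs to $\mathbb C(S)$. In particular, $\kappa(F,(E+G)|_F)=0$ for a very general fibre $F$.*
2. *There is a big $\mathbb Q$-divisor $D$ on $S$ such that, for all sufficiently divisible $m$,*
$$H^0(X,mN)=H^0(S,mD)=H^0(S,m(D+\Sigma)).$$

*Proof.* (1) The vertical poles are bounded by the pullback of a member of some $|kH|$. So the function is a ratio of two sections of a multiple of $\mu^*N+G$. Adding $G$ does not change these sections, so the ratio lies in $\mathbb C(S)$.

(2) Let $Z$ be the largest $\mathbb Q$-divisor on $S$ such that $f^*Z\le E$ over all codimension-one points of $S$. Put $D=H+Z$. There is an effective $\mu$-exceptional $G$ with $f^*(Z+\Sigma)\le E+G$. Using (1) for the first inclusion, we get
$$H^0(m(f^*H+E))\subset H^0(mD)\subset H^0(m(D+\Sigma))\subset H^0(m(f^*H+E+G)).$$
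The outer spaces both equal $H^0(X,mN)$. ∎

Taking $S$ to be a curve shows that section rings of Iitaka dimension one are finitely generated. For $\kappa\le0$ this is clear.

**Proposition 6.2.** *A klt generalized pair of dimension $n$ and Iitaka dimension $\kappa\ge n-1$ has finitely generated canonical ring.*

*Proof.* The big case follows from [BCHM]; see [GT, Lemma 5.3]. Suppose $\kappa=n-1\geq1$.

By [AK, Theorem 2.1 and §4], the Iitaka fibration has an equidimensional toroidal model $f\colon W\to S$, with $S$ smooth and $W$ $\mathbb Q$-factorial. We may assume that the nef part descends to $W$, and that the toroidal boundary contains the support of the crepant boundary. Discard the negative part of the crepant boundary. This gives a klt generalized pair on $W$ with the same canonical ring. Call its adjoint divisor $N_W$.

The generic fibre of $f$ is a curve on which $N_W$ has Iitaka dimension zero, so $N_W$ is torsion there. By equidimensionality we can write $N_W\sim_{\mathbb Q}f^*D+V$, where $V$ is effective and vertical and contains the full preimage of no prime divisor of $S$.

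Run an $N_W$-MMP over $S$ with scaling of an ample divisor [BZ, §4]. After finitely many steps, the transform of $V$ is a limit of divisors movable over $S$. It then vanishes, by the negativity lemma for very exceptional divisors [Bi, Lemma 3.3].

The adjoint divisor is now the pullback of $D$. By Filipazzi's canonical bundle formula [Fi, Theorem 1.4], $D$ is $\mathbb Q$-linearly equivalent to the adjoint divisor of a klt generalized pair on $S$. Since $D$ is big, $R(S,D)$ is finitely generated. ∎

**Proof of Corollary B.** It remains to give examples for $2\le\kappa\le n-2$. Zariski found a big divisor $D_1$ on a blow-up $S_1$ of $\mathbb P^2$ at twelve points whose section ring is not finitely generated [La, §2.3.A]. Apply Theorem A to $D_1\boxtimes\mathcal O(1)$ on $S_1\times\mathbb P^{\kappa-2}$. This gives a smooth rational example of dimension $\kappa+2$. Take its product with $\mathbb P^{n-\kappa-2}$, and add the anticanonical class of that factor to $M$. ∎

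## 7. Rigidity on surfaces

In this section a *current* is a closed positive $(1,1)$-current. We write $\Gamma=\Gamma^+-\Gamma^-$ for the decomposition of a divisor into its positive and negative parts. We need two known facts.

**Lelong numbers.** Suppose a current $R$ on a smooth projective surface has zero generic Lelong number along a smooth irreducible curve $C$. Then
$$R\cdot C\ge\nu(R,x)\ge0\qquad\text{for all }x\in C.\tag{7.1}$$
Indeed, $R\cdot C\ge0$ by Demailly's regularization theorem [De]. To get (7.1), apply this on the blow-up at $x$, after subtracting $\nu(R,x)$ times the exceptional curve.

**Injectivity** [GM, Theorem 1.3]. Let $(L,h)$ and $(L',h')$ be semipositive singular hermitian line bundles on a compact Kähler manifold. Suppose $h'=h^ah_B$, where $a>0$ and $h_B$ is the metric of an effective $\mathbb R$-divisor $B$. If $\sigma\ne0$ is a section of $L$ with $|\sigma|_h$ bounded, then multiplication by $\sigma$ is injective:
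$$H^q(K\otimes L'\otimes\mathcal I(h'))\hookrightarrow H^q(K\otimes L'\otimes L\otimes\mathcal I(h'h)).$$

The next proposition extends the rigidity of Serre's ruled surface found in [DPS, Example 1.7].

**Proposition 7.1.** *Let $F$ be a smooth projective surface. Let $\Gamma$ and $E$ be $\mathbb Q$-divisors whose supports together have simple normal crossings. Assume that:*

- *all coefficients of $\Gamma$ are less than $1$, and $E$ is effective and nef;*
- *$K_F+\Gamma+E\sim_{\mathbb Q}0$ and $\kappa(E+\Gamma^-)=0$;*
- *some coefficient of $\Gamma+E$ is greater than $1$.*

*Then $[\Gamma^-]$ is the only current in its cohomology class.*

*Proof.* Since $E$ is nef and $E+\Gamma^-$ is not big, $E$ has degree zero on every component of $E+\Gamma^-$. Let $E_1$ be a connected component of $E$ containing a curve whose coefficient in $\Gamma+E$ exceeds $1$. Then $E_1$ is nef, and it too has degree zero on all these components.

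**Step 1.** *No current in the class of $E_1$ has zero Lelong number at every point of $\operatorname{Supp}E_1$.*

Suppose there is such a current. Choose $k>0$ with $kE_1$ integral, and let $\sigma$ be the canonical section of $\mathcal O(kE_1)$. The current gives a semipositive metric $e^{-\varphi}$ on this bundle. Replace $\varphi$ by $\max(\varphi,\log|\sigma|^2)$. We obtain a semipositive metric $h$ with zero Lelong numbers everywhere and with $|\sigma|_h\le1$.

Choose the rational number $c\in(0,1)$ for which the largest coefficient of
$$\Phi=\Gamma+E-(1-c)E_1$$
along the components of $E_1$ equals $1$. Let $C$ be a connected component of the reduced sum of the curves in $E_1$ attaining this value. For sufficiently divisible $m>0$, put
$$\mathcal L=mE_1-\lfloor\Phi\rfloor+C.$$
Since $K_F+\Phi\sim_{\mathbb Q}-(1-c)E_1$, we have
$$\mathcal L-C\sim_{\mathbb Q}K_F+\{\Phi\}+(m+1-c)E_1 .\tag{7.2}$$

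Apply the injectivity theorem with $h'=h^{(m+1-c)/k}h_{\{\Phi\}}$. Both multiplier ideals are trivial, by Skoda's lemma and Hölder's inequality. So $H^1(\mathcal L-C)\to H^1(\mathcal L-C+kE_1)$ is injective. This map factors through $H^1(\mathcal L)$, so the restriction map
$$H^0(F,\mathcal L)\to H^0(C,\mathcal L|_C)$$
is surjective.

On the other hand, $\mathcal L\le mE_1+\lceil\Gamma^-\rceil$. Viewed as a space of rational functions, $H^0(F,\mathcal L)$ therefore contains only constants. The corresponding sections vanish on $C$, because the components of $C$ have positive coefficients in $\mathcal L$. Hence
$$H^0(C,\mathcal L|_C)=0.\tag{7.3}$$

Let $g$ be the arithmetic genus of the connected nodal curve $C$. Every other curve meeting $C$ has coefficient less than $1$ in $\Phi$. Together with (7.2), this gives
$$\mathcal L\cdot C=(C-\lfloor\Phi\rfloor)\cdot C\ge0,\qquad \mathcal L\cdot C=2g-2+\{\Phi\}\cdot C\ge2g-2 .$$
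By (7.3) and Riemann–Roch, $\mathcal L\cdot C\le g-1$. These inequalities force $g=1$ and $\mathcal L\cdot C=0$. They then show that $\Phi=C$ in a neighbourhood of $C$.

Adjunction now gives $\omega_C\sim_{\mathbb Q}-(1-c)E_1|_C$, which has degree zero on each component of $C$. Since $g=1$, the bundle $\omega_C$ has a nonzero section, so it is trivial. Thus $E_1|_C$ is torsion. For sufficiently divisible $m$ we get $\mathcal L|_C=\mathcal O_C(mE_1)\cong\mathcal O_C$, contradicting (7.3).

**Step 2.** *The only current in the class of $E_1$ is $[E_1]$.*

By Siu's decomposition, such a current is $[Z]+R$, where $Z\geq0$ is supported on $E_1$ and $R$ has zero generic Lelong number along the components of $E_1$. We have $R\cdot E_1=0$. By (7.1), $R$ has degree zero on each component of $E_1$, and zero Lelong number at each point of $E_1$.

Hence $Z$ has degree zero on each component of $E_1$. By Zariski's lemma, $Z=aE_1$ for some $a$. So $R\equiv(1-a)E_1$. If $R\ne0$, then $a<1$ and $R/(1-a)$ contradicts Step 1. Thus $R=0$ and $a=1$.

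**Step 3.** Write a current in the class of $\Gamma^-$ as $[Z]+R$, where $Z$ is supported on $\Gamma^-$ and $R$ has zero generic Lelong number along the components of $\Gamma^-$. Put $B=\Gamma^--Z$, so that $B\equiv R$.

By (7.1), $B\cdot B^+\ge0$. Hence $(B^+)^2\ge B^-\cdot B^+\ge0$. Also $B^+\cdot E_1=0$. The Hodge index theorem gives $B^+\equiv\lambda E_1$ for some $\lambda\ge0$.

The currents $R+[B^-]$ and $[B^+]$ both lie in this class. They are equal, by Step 2 if $\lambda>0$ and trivially if $\lambda=0$. Therefore $[Z]+R=[\Gamma^-]$. ∎

## 8. Proof of Theorem C(1)

Put $N=-K_X-\Delta$. By Section 6, we may assume that $\dim X=4$ and $\kappa(N)=2$. Keep the notation $W,S,H,E,\Sigma,D$ of (6.1) and Lemma 6.1. The base $S$ and the general fibre of $f$ are surfaces.

Write $K_W+\Gamma=\mu^*(K_X+\Delta)$. We may assume that $\operatorname{Supp}\Gamma\cup\operatorname{Supp}E$ has simple normal crossings. The coefficients of $\Gamma$ are less than $1$, the divisor $\Gamma^-$ is $\mu$-exceptional, and
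$$K_W+\Gamma+E\sim_{\mathbb Q}-f^*H.\tag{8.1}$$

Let $P$ be the positive part of the Zariski decomposition of $D$. It is a nef and big $\mathbb Q$-divisor, and $R(X,N)\doteq R(S,P)$. We shall prove that $P$ is semiample.

For small rational $t>0$, Lemma 6.1(2) and Riemann–Roch give $P^2=\operatorname{vol}(P+t\Sigma)\ge(P+t\Sigma)^2$. Hence
$$P\cdot\Sigma=0.\tag{8.2}$$

We use two positivity theorems for a fibration $g\colon W\to T$ of smooth projective varieties.

- **(P1)** [Fu, Theorem 1.1], after Campana. If $(W,\Lambda)$ is lc, then $g_*\mathcal O(m(K_{W/T}+\Lambda))$ is weakly positive for sufficiently divisible $m$.
- **(P2)** [BP]. If $(W,\Lambda)$ is klt and $K_W+\Lambda$ has nonnegative Iitaka dimension on the general fibre, then $K_{W/T}+\Lambda$ is pseudoeffective.

**Lemma 8.1.** *Suppose that $\mu^*N\sim_{\mathbb Q}g^*A+E'$ with $E'\ge0$. Then $\Gamma^--g^*(K_T+\varepsilon A)$ is pseudoeffective for all small rational $\varepsilon>0$.*

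*Proof.* This divisor is $\mathbb Q$-linearly equivalent to
$$K_{W/T}+\Gamma^++\varepsilon E'+(1-\varepsilon)\mu^*N.$$
The pair $(W,\Gamma^++\varepsilon E')$ is klt, and the last term is nef. After adding any small ample $\mathbb Q$-divisor, we can absorb the last term into a klt boundary. The restriction to a general fibre is then big, so (P2) applies. Now let the ample divisor tend to zero. ∎

**Lemma 8.2.** *We have $P\cdot K_S<0$.*

*Proof.* By (8.2), it suffices to find $a,\varepsilon>0$ such that $a\Sigma-K_S-\varepsilon H$ is pseudoeffective.

*Case 1: all horizontal coefficients of $\Gamma+E$ are at most $1$.* Let $\Lambda$ be the horizontal part of $(\Gamma+E)^+$. Then $(W,\Lambda)$ is lc. By (8.1),
$$f_*\mathcal O(m(K_{W/S}+\Lambda))\cong f_*\mathcal O(m(\Lambda-\Gamma-E))\otimes\mathcal O(-m(K_S+H)).$$
The divisor $\Lambda-\Gamma-E$ has effective horizontal part and is at most $\Gamma^-$. By Lemma 6.1(1) and the definition of $\Sigma$, the direct image on the right is a nonzero subsheaf of $\mathcal O_S(ma\Sigma)$ for some $a$. So (P1) shows that $a\Sigma-K_S-H$ is pseudoeffective.

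*Case 2: some horizontal coefficient of $\Gamma+E$ exceeds $1$.* Let $F$ be a very general fibre. The divisor $E|_F\sim_{\mathbb Q}\mu^*N|_F$ is nef. By (8.1) and Lemma 6.1(1), Proposition 7.1 applies to $(F,\Gamma|_F,E|_F)$.

Take $\varepsilon$ as in Lemma 8.1, applied to (6.1). Let $\alpha$ be a smooth closed $(1,1)$-form representing $K_S+\varepsilon H$. By that lemma, there is a closed positive current on $W$ of the form
$$[\Gamma^-]-f^*\alpha+dd^cu .$$
We normalize $dd^c$ so that $dd^c\log|z|^2=[z=0]$. Outside $\operatorname{Supp}\Gamma^-$, the function $u$ is quasi-plurisubharmonic and satisfies $dd^cu\ge f^*\alpha$.

The current can be restricted to almost every fibre $F$. By Proposition 7.1, the restriction equals $[\Gamma^-|_F]$. So $u$ is constant on almost every fibre.

Choose a dense Zariski open $S^\circ\subset S\setminus\Sigma$ over which $f$ is smooth and $\Gamma^-$ contains no fibre. Quasi-plurisubharmonic functions that agree almost everywhere are equal. Hence, over $S^\circ$ and outside $\operatorname{Supp}\Gamma^-$, we have $u=f^*v$ for a quasi-plurisubharmonic function $v$ on $S^\circ$ with $dd^cv\ge\alpha$.

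Let $Q$ be an irreducible curve in $S\setminus S^\circ$. Choose a prime divisor $Q'\subset W$ mapping onto $Q$, and let $\gamma$ be its coefficient in $\Gamma^-$. If $Q\not\subset\Sigma$, we choose $Q'$ non-exceptional over $X$, so that $\gamma=0$.

Near a general point of $Q'$, there are coordinates with $Q'=\{z_1=0\}$ and $f(z)=(z_1^e,z_2)$. There $u+\gamma\log|z_1|^2$ is bounded above. So $v+(\gamma/e)\log|q|^2$ is bounded above near a general point of $Q$, where $q$ is a local equation of $Q$.

Let $s_\Sigma$ be the canonical section of $\mathcal O_S(\Sigma)$, measured in a smooth metric. For large $a$, the function $v+a\log|s_\Sigma|^2$ is locally bounded above outside a finite subset of $S$. By the extension theorems for plurisubharmonic functions, it extends to $S$ and defines a closed positive current in the class $a\Sigma-K_S-\varepsilon H$. ∎

**Lemma 8.3.** *The surface $S$ is rational.*

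*Proof.* By Lemma 8.2, $K_S$ is not pseudoeffective, so $S$ is birationally ruled. If it is not rational, it is fibred over a curve $T$ of positive genus. Let $g\colon W\to T$ be the composite map.

Since $H$ is ample, (6.1) gives $\mu^*N\sim_{\mathbb Q}g^*A+E'$ with $A$ an ample $\mathbb Q$-divisor and $E'\ge0$. By Lemma 8.1, the divisor $\Gamma^--g^*(K_T+\varepsilon A)$ is pseudoeffective.

Now let $H_X$ be ample on $X$. The intersection of this divisor with $(\mu^*H_X)^3$ is negative, because $\Gamma^-$ is exceptional and $K_T+\varepsilon A$ is ample. This is a contradiction. ∎

**End of the proof.** The curves on which $P$ has degree zero form a finite negative definite configuration. Let $Z>0$ be an integral divisor supported on it. By Lemma 8.2, $P\cdot(K_S+Z)<0$, so
$$H^2(S,\mathcal O_S(-Z))=H^0(S,K_S+Z)^\vee=0 .$$
By Lemma 8.3, $H^1(S,\mathcal O_S)=0$. It follows that $H^1(Z,\mathcal O_Z)=0$ for every such $Z$.

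By Artin's criterion [Ar, §2], the configuration contracts to rational singular points of a normal projective surface, and a multiple of $P$ descends to a Cartier divisor on that surface. This divisor is ample by the Nakai–Moishezon criterion. So $P$ is semiample, and $R(X,-K_X-\Delta)\doteq R(S,P)$ is finitely generated. ∎
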